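\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\def\a{\alpha} \def\b{\beta} \def\d{\delta} \def\e{\varepsilon}
\def\g{\gamma} \def\s{\sigma}
\numberwithin{equation}{section}

\begin{document}
\title[Polynomials of large degree over the primes]{Fractional parts of polynomials of large degree over the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polynomial $f$ of degree $k\ge5$ whose leading coefficient is irrational, we find infinitely many primes with
\[
\|f(p)\|<p^{-\nu}
\]
whenever $\nu<3/((k+1)(3k+2))$. For large $k$ we reach the exponent $(4/3-o(1))k^{-2}$, in place of the $(0.4079+o(1))k^{-2}$ of Baker and Hu.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $k\ge2$. We write $\s_k$ for the largest number with the following property: if $f$ is a real polynomial of degree $k$ whose leading coefficient $\a$ is irrational, and $\nu<\s_k$, then infinitely many primes satisfy
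\begin{equation}\label{main}
\|f(p)\|<p^{-\nu}.
\end{equation}

\begin{thm}\label{thm1}
Infinitely many primes satisfy \eqref{main} if $\nu>0$ and either
\begin{align}
\nu&<\frac{3}{(k+1)(3k+2)} &&(k\ge5),\label{A}\\[2mm]
\text{or}\qquad \nu&<\frac{4}{3k^2}\left(1-\frac{50\log k}{k}\right) &&(k\ge1000).\label{B}
\end{align}
More precisely, let $q$ run through the denominators of the convergents to $\a$, and put $N=q^{2/k}$. Then, uniformly for arcs $\mc A\subset\mb R/\mb Z$ of length $|\mc A|\ge N^{-\nu}$,
\begin{equation}\label{asym}
\sum_{\substack{N/2<p\le N\\ f(p)\in\mc A}}\log p=(1+o(1))\,\frac{|\mc A|N}{2}.
\end{equation}
\end{thm}

We compare this with what is known. Following work of Harman \cite{har1,har2} and, for monomials, of Baker and Harman \cite{bh} and Wong \cite{wong}, Baker \cite{b1} proved that $\s_2\ge2/13$, $\s_3\ge1/10$ and
\begin{equation}\label{old}
\s_k\ge 0.4079/J\qquad(k\ge4),
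\end{equation}
with $J=\min(2^{k-1},2k(k-1))$. He later obtained $\s_2\ge37/210$ in \cite{b2}. For $\a x^k+\b$ the value $J=\min(2^{k-1},k(k-1))$ is allowed in \cite{b1}, and Hu \cite{hu} has extended this value to all polynomials. Theorem \ref{thm1} is stronger for every $k\ge5$, for monomials as well as in general. Truncated to four places, the exponents are
\[
\begin{array}{c|cccccc}
k&5&6&7&8&10&20\\ \hline
\text{Baker, Hu}&0.0254&0.0135&0.0097&0.0072&0.0045&0.0010\\
\text{Theorem \ref{thm1}}&0.0294&0.0214&0.0163&0.0128&0.0085&0.0023
\end{array}
\]
The earlier results come from a lower bound sieve and do not give \eqref{asym}. In \eqref{old}, $1/J$ is the saving in the exponent of a Weyl sum, and to match \eqref{B} by that route one would need $J$ to be about $0.306k^2$. Maynard \cite{may} has announced better bounds for Weyl sums and for fractional parts in degrees at least $6$. We know that work only through its abstract, which makes no claim about primes; it may overlap with our use of dilations. We have nothing new for $k\le4$. Nor do we improve the order of magnitude $k^{-2}$, although one expects that $\s_k=1$.

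The gain comes from treating all the frequencies $\ell\le L$ together, where $1/L$ is the length of the target arc. Put $s=k(k+1)/2$. Vinogradov's mean value theorem, applied to each $\ell$, shows that at most about $(L/\d)^{2s}$ essentially different polynomials visit the arc with a relative error exceeding $\d$. In Section \ref{sec2} we replace this by $L^{s+k+1}\d^{-2s}$. The tool is a weighted form of the decoupling theorem of Bourgain, Demeter and Guth \cite{bdg}. It is a periodic version of the refined decoupling of Guth, Iosevich, Ou and Wang \cite{giow}; see \cite{ggghmw} for a cone, \cite{clpy} for the moment curve, and \cite{ggw} for a related use of decoupling in projection theory.

One badly distributed polynomial produces many others when it is restricted to progressions $n+dm$. Translations are used in this way in Vinogradov's method, and the full affine group in Mordell's estimate for complete sums \cite{mor}. For Type II sums we need $\d$ slightly below $1/L$, so that $L^{3s+k+1}$ must be smaller than the number of different restrictions. A direct argument gives $N^{3/2}$ restrictions, and hence \eqref{A}. An iteration gives almost $N^2$, and hence \eqref{B}. One step of the iteration (Lemma \ref{fibre}) is an analogue, for general polynomials, of the fibre estimate of Chow and Dietmann \cite{cd}. There are only about $N^2$ restrictions to be had, so $4/3$ is the limit of this argument.

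The following notation is in force throughout. We put $e(t)=e^{2\pi it}$ and $\mb T=\mb R/\mb Z$, and $\|t\|$ is the distance from $t$ to $\mb Z$. The relation $y\sim Y$ means $Y\le y<2Y$. Fix $\rho>\nu$, still below the bound in \eqref{A} or \eqref{B}; we refer to these as cases \eqref{A} and \eqref{B}. We take $q$ large, with
\[
|\a-a/q|\le q^{-2},\quad (a,q)=1,\quad q=N^{k/2},\quad L=N^{\rho}.
\]
Implied constants may depend on $k,\nu,\rho$ and on a parameter $\eta$ when present, but not on $f$. We write $A\lesssim B$ if $A\ll N^\eta B$ for every $\eta>0$. The letter $\e$ denotes a positive number depending on $k$ and $\rho$, not always the same one.

Fix an even Schwartz function $\psi\ge0$ such that $\hat\psi$ is non-negative and supported in $(-1,1)$, with $\hat\psi(0)=1$. Let
\begin{equation}\label{gdef}
g(t)=\sum_{\ell\ne0}\hat\psi(\ell/L)e(\ell t)=L\sum_{n\in\mb Z}\psi(L(t+n))-1 .
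\end{equation}
Thus $g\ll L$ and $\int_{\mb T}|g|\le2$. Theorem \ref{thm1} will follow from
\begin{equation}\label{goal}
\sum_{N/2<n\le N}\Lambda(n)g(f(n))\ll N^{1-\e}.
\end{equation}

\section{Large values}\label{sec2}

We identify polynomials $P$ of degree at most $k$, taken modulo $\mb Z[x]$, with points of $\mb T^{k+1}$, and write $dP$ for Haar measure. `Leading coefficient' means the coefficient of $x^k$. Let $\Gamma(u)=(u,u^2,\dots,u^k)$.

\begin{lem}\label{dec}
Let $K$ be a power of $2$. For $0\le i<K$ let $F_i$ be a Schwartz function on $\mb R^k$ whose Fourier transform is supported within distance $K^{-k}$ of $\Gamma([i/K,(i+1)/K])$. Then, for every $\eta>0$,
\[
\Big\|\sum_iF_i\Big\|_{2s}\ll K^\eta\Big(\sum_i\|F_i\|_{2s}^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
This is the main theorem of \cite{bdg}, in the form given in \cite[Theorem 1.2 and Lemma 3.6]{glyz}.
\end{proof}

For $U>0$ put $w_U(t)=(1+U\|t\|)^{-2}$, and note that
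\begin{equation}\label{slow}
w_U(t+t')\le(1+U|t'|)^2w_U(t).
\end{equation}

\begin{lem}\label{weighted}
For each $\eta>0$ there is $\kappa\in(0,1)$ with the following property. Let $U\ge1/2$, and let $\phi\ll Uw_U$ be a trigonometric polynomial with frequencies in $[U,(1+\kappa)U]$. For a finite non-empty set $I$ of consecutive integers put
\[
G_I(P)=\sum_{m\in I}\phi(P(m)),\qquad R_I(P)=\sum_{m\in I}w_U(P(m)).
\]
Then
\[
\int_{\mb T^{k+1}}|G_I|^{2s}R_I^{1-s}\,dP\ll |I|^{1+\eta}U^{2s-1}.
\]
\end{lem}

\begin{proof}
Let $K$ be a power of $2$, to be chosen in terms of $k$ and $\eta$, and let $\kappa=K^{-k}/(k+1)$. Since $\kappa^2w_{\kappa U}\le w_U\le w_{\kappa U}$, we may define $R_I$ with $w_{\kappa U}$ instead of $w_U$. We do so, and put $\Omega_I=|G_I|^{2s}R_I^{1-s}$. Until $K$ is chosen, implied constants are independent of $K$.

Suppose that $I\subset[m_0,m_0+K^h)$ with $h\ge1$. Cut this interval into $K$ equal parts, and let $J$ run over their non-empty intersections with $I$. For $z\in\mb R^k$ let
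\[
Q_z(m)=\frac{1}{\kappa U}\,z\cdot\Gamma\Big(\frac{m-m_0}{K^h}\Big).
\]
By \eqref{slow}, the ratio $R_J(P+Q_z)/R_J(P)$ and its reciprocal are $O((1+|z|)^2)$, and the same holds for $R_I$.

Fix a Schwartz function $\chi$ with $|\chi|\ge1$ on the unit ball and with $\hat\chi$ supported in that ball. For fixed $P$, the function $z\mapsto G_J(P+Q_{\kappa z})$ is a finite sum of exponentials. Its frequencies are $(\ell/U)\Gamma((m-m_0)/K^h)$, with $m\in J$ and $1\le\ell/U\le1+\kappa$. Hence Lemma \ref{dec} applies to the functions $G_J(P+Q_{\kappa z})\chi(\kappa z)$. After rescaling $z$ we obtain
\[
\int_{|z|\le1}|G_I(P+Q_z)|^{2s}dz\ll K^{\eta/2}\Big(\sum_JA_J^{1/s}\Big)^s,
\]
where $A_J=\int|G_J(P+Q_z)\chi(z)|^{2s}dz$. Since $\sum_JR_J=R_I$, H\"older's inequality gives
\[
\Big(\sum_JA_J^{1/s}\Big)^s\le R_I(P)^{s-1}\sum_JA_JR_J(P)^{1-s}.
\]
Therefore
\[
\int_{|z|\le1}\Omega_I(P+Q_z)\,dz\ll K^{\eta/2}\sum_J\int\Omega_J(P+Q_z)(1+|z|)^{2s}|\chi(z)|^{2s}dz .
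\]
We integrate over $P$ and use the translation invariance of $dP$. If $K$ is large enough to absorb the implied constant, we find that
\[
\int\Omega_I\,dP\le K^{\eta}\sum_J\int\Omega_J\,dP.
\]
Fix such a $K$, and take $h\ge0$ minimal with $K^h\ge|I|$. After $h$ steps we reach single integers $m$, for which
\[
\int\Omega_{\{m\}}\,dP\ll U^{2s}\int_{\mb T}w_U^{s+1}\ll U^{2s-1}.
\]
The accumulated factor is $K^{\eta h}\ll|I|^\eta$.
\end{proof}

For $M\ge1$ define
\[
E(P,M)=\frac1M\max_{I}\Big|\sum_{m\in I}g(P(m))\Big|,
\]
where $I$ runs over the subintervals of $[-M,M]$. Trivially $E(P,M)\ll L$. For $0\le j\le k$, divide the $j$th coordinate circle of $\mb T^{k+1}$ into $\lceil M^j\rceil$ equal half-open arcs. We call the resulting boxes \emph{$M$-cells}. A cell places no restriction on the constant term.

\begin{lem}\label{large}
Let $1\le M\le2N$ and $0<\d\le1$. The number of $M$-cells containing a polynomial with $E(P,M)\ge\d$ is
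\[
\lesssim L^{s+k+1}\d^{-2s}.
\]
Consequently, summing over all $M$-cells $\mc C$,
\begin{equation}\label{moment}
\sum_{\mc C}\ \sup_{P\in\mc C}\ \min(1,E(P,M))^{2s}\lesssim L^{s+k+1}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\eta$, and take $\kappa$ from Lemma \ref{weighted}. Let $U$ run over the integral powers of $(1+\kappa)^{1/2}$ that exceed $1/2$. Choose a smooth function $\omega$, supported in $[1,1+\kappa]$, with $\sum_U\omega(x/U)=1$ for $x\ge1$. Put
\[
\phi_U(t)=\sum_\ell\omega(\ell/U)e(\ell t),\qquad
S_U(P)=\frac1M\max_{\b,I}\Big|\sum_{m\in I}\phi_U(P(m)+\b)\Big|,
\]
where $\b\in\mb T$ and $I\subset[-M,M]$. Poisson summation gives $\phi_U\ll Uw_U$.

Let $h$ be a real trigonometric polynomial with frequencies in $(-V,V)$ and with $\int|h|\ll1$. Then $h=\hat h(0)+2\operatorname{Re}\sum_{U<V}h*\phi_U$, so that
\begin{equation}\label{split}
\sum_{m\in I}\big(h(P(m)+\b)-\hat h(0)\big)\ll M\sum_{U<V}S_U(P).
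\end{equation}
Suppose that $E(P,M)\ge\d$. Taking $h=g$, we find $U<L$ with $S_U(P)\ge c\d/\log N$, where $c>0$ is a small constant. Choose the \emph{least} such $U$. Then $\sum_{U'<U}S_{U'}(P)\ll1$. Now let $h$ be the convolution of $Uw_U$ with the Fej\'er kernel of degree $\lceil U\rceil-1$. By \eqref{slow} we have $h\gg Uw_U$. So \eqref{split}, with $V=U$, gives
\begin{equation}\label{occupied}
\sum_{|m|\le M}w_U(P(m)+\b)\ll M/U\qquad(\b\in\mb T).
\end{equation}

There are $O(\log N)$ values of $U$, so it suffices to count the cells that lead to a given one. Define $G_J$ and $R_J$ as in Lemma \ref{weighted}, with $\phi=\phi_U$. Put $\Omega=\sum_J|G_J|^{2s}R_J^{1-s}$, where $J$ runs over the non-empty sets
\[
[i2^j,(i+1)2^j)\cap[-M,M]\cap\mb Z\qquad(i\in\mb Z,\ 1\le2^j\le2M).
\]
By Lemma \ref{weighted},
\begin{equation}\label{up}
\int\Omega\,dP\ll M^{1+\eta}U^{2s-1}\log N.
\end{equation}
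The integers in any subinterval of $[-M,M]$ form a disjoint union of $O(\log N)$ sets $J$. Thus, after changing the constant term of $P$, we have $|G_J(P)|\gg\d M(\log N)^{-2}$ for some $J$. In view of \eqref{occupied}, each cell to be counted contains a point with
\begin{equation}\label{down}
\Omega(P)\gg\d^{2s}M^{s+1}U^{s-1}(\log N)^{-4s}.
\end{equation}

It remains to pass from these points to the integral. For $z\in\mb R^{k+1}$ let $Q_z(m)=U^{-1}\sum_{j=0}^kz_j(m/M)^j$. The frequencies of $z\mapsto G_J(P+Q_z)$ lie in $[-2,2]^{k+1}$. Hence $G_J(P)=\int G_J(P+Q_z)\chi(z)\,dz$, where $\chi$ is a fixed Schwartz function with $\hat\chi=1$ on this cube. H\"older's inequality and \eqref{slow} give
\[
\Omega(P)\ll\int\Omega(P+Q_z)(1+|z|)^{2s}|\chi(z)|\,dz .
\]
Take one point $P$ from each of a collection of cells, lift these points to a periodic subset of $\mb R^{k+1}$, and multiply the $j$th coordinate by $UM^j$. Every unit cube then contains $O(1)$ of the points. It follows that
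\[
\sum_P\Omega(P)\ll U^{k+1}M^s\int\Omega\,dP .
\]
Together with \eqref{up} and \eqref{down}, this bounds the number of cells by
\[
O\big(M^\eta(\log N)^{4s+1}U^{s+k+1}\d^{-2s}\big).
\]
As $\eta$ is arbitrary, the first assertion follows. For \eqref{moment}, sum over dyadic values of $\d\ge1/N$. Smaller values contribute $O(1)$, since there are $O(N^s)$ cells.
\end{proof}

\section{Restriction to progressions}\label{sec3}

Write $P_{n,d}(m)=P(n+dm)$. If $P(x)=\g x^k+\g'x^{k-1}+\cdots$, then
\begin{equation}\label{top}
P_{n,d}(m)=\g d^km^k+d^{k-1}(k\g n+\g')m^{k-1}+\cdots.
\end{equation}
Let $d\sim D$, and let $\mc R\subset[-X,X]$ be a complete set of residues modulo $d$. Splitting a sum into residue classes, we see that
\begin{equation}\label{window}
E(P,X)\le\frac4d\sum_{n\in\mc R}E(P_{n,d},2X/D).
\end{equation}

\begin{lem}\label{conv}
Let $\g\in\mb R$, $H\ge1$, $\xi>0$ and $2H\xi<1$. There is a positive integer $r\le H$ such that every positive integer $h\le H$ with $\|h\g\|\le\xi$ satisfies
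\[
r\mid h,\qquad \|h\g\|=(h/r)\|r\g\|.
\]
If moreover $h=h_1h_2$ and $(h_2,r)=1$, then $\|h_1\g\|\le\xi/h_2$.
\end{lem}

\begin{proof}
Let $h,h'$ be two such integers, and let $u,u'$ be the integers nearest to $h\g,h'\g$. Then $|uh'-u'h|\le2H\xi<1$. So all the fractions $u/h$ are equal, and we take $r$ to be their reduced denominator (or $r=1$ if there are none). For the last assertion, note that $r\mid h_1$.
\end{proof}

For given $X$, let $\mu(\g)$ be the number of integers $t$ with
\[
0\le t\le X,\qquad\|k\g t\|\le X^{1-k}.
\]

\begin{lem}\label{onestep}
Let $(\log N)^2\le D\le X\le N$ and $M=2X/D$, and suppose that
\begin{equation}\label{hyp}
2k(2D)^{k-1}X<M^{k-1}.
\end{equation}
Let $P_1,\dots,P_Z$ have leading coefficients $\g_1,\dots,\g_Z$, and let $\bar\mu$ be the mean of the numbers $\mu(\g_i)$. Suppose that each arc of length $M^{-k}$ contains $\g_id^k$ for at most $V$ pairs $(i,d)$ with $d\sim D$. Then
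\[
\frac1Z\sum_{i=1}^ZE(P_i,X)\lesssim\Theta^{1/(2s)}+L\Theta^{1/2},\qquad
\text{where }\ \Theta=\frac{\bar\mu VL^{s+k+1}}{ZXD}.
\]
\end{lem}

\begin{proof}
Let $r_i$ be given by Lemma \ref{conv} with $\g=\g_i$, $H=k(2D)^{k-1}X$ and $\xi=M^{1-k}$. Only $O(\log N/\log D)$ primes $d\sim D$ divide $r_i$. We may therefore choose sets $\mc D_i$ of primes $d\sim D$ with $d\nmid r_i$, all of the same cardinality $\gg D/\log N$.

Consider the triples $(i,d,n)$ with $d\in\mc D_i$ and $1\le n\le X$. Suppose that $(P_i)_{n,d}$ and $(P_i)_{n+t,d}$ lie in the same $M$-cell, where $0<t\le X$. By \eqref{top} we have $\|k\g_id^{k-1}t\|\le M^{1-k}$, and Lemma \ref{conv} gives
\[
\|k\g_it\|\le(Md)^{1-k}\le X^{1-k}.
\]
Thus a given cell arises from at most $V$ pairs $(i,d)$, and for each pair from at most $\mu(\g_i)$ values of $n$. Put $F=\min(1,E((P_i)_{n,d},M))$. By \eqref{moment},
\[
\sum_{i,d,n}\frac{F^{2s}}{\mu(\g_i)}\lesssim VL^{s+k+1}.
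\]
By Cauchy's inequality, the mean of $F^s$ over the triples is $\lesssim\Theta^{1/2}$. Hence the mean of $F$ is $\lesssim\Theta^{1/(2s)}$. Also
\[
E((P_i)_{n,d},M)\ll F+LF^s.
\]
Finally, \eqref{hyp} implies $X\ge2D$, so $[1,X]$ contains $\gg X/d$ disjoint complete sets of residues modulo $d$. We finish by averaging \eqref{window} over these sets and over $i$ and $d$.
\end{proof}

We need only the following information about $\a$. First,
\begin{equation}\label{gap}
\|\a h\|\ge1/(2q)\qquad(0<|h|\le q/2).
\end{equation}
Splitting into blocks of length $q/2$, we deduce that for any $\b$,
\begin{equation}\label{count}
\#\{|h|\le H:\|\a h-\b\|\le\xi\}\ll(1+H/q)(1+q\xi).
\end{equation}
We combine \eqref{count} with the divisor bound. A non-zero integer $h$ of size $N^{O(1)}$ has $\lesssim1$ representations as $y^kt$, or as $(y_1^k-y_2^k)t$, in positive integers. In the second case $y_1-y_2$ divides $h$, and given $t$ and $y_1-y_2$ there are at most $k$ choices for $y_2$.

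In the next two sections $Y\ge1$, and
\[
X=N/Y,\qquad \Delta=N^{1/2}/Y,\qquad\text{so that}\quad Y^k/q=q/X^k=\Delta^{-k}.
\]

\section{Type I sums}\label{sec4}

In both cases \eqref{A} and \eqref{B} we have
\begin{equation}\label{Lsize}
L\le N^{0.03},\qquad L^{s+k+3}\le N^{0.69}.
\end{equation}
Indeed, in case \eqref{A} we have $\rho<1/34$ and
\[
\rho(s+k+3)<\frac{3(k^2+3k+6)}{2(3k^2+5k+2)}\le\frac{23}{34}.
\]
In case \eqref{B} we have $\rho(s+k+3)<\frac23(1+3/k+6/k^2)<0.67$.

\begin{lem}\label{typeI}
Let $Y\le N^{1/2+1/(100k)}$, and put $P_y(x)=f(xy)$. Then
\[
\sum_{y\sim Y}E(P_y,X)\ll YN^{-\e}.
\]
\end{lem}

\begin{proof}
The leading coefficient of $P_y$ is $\a y^k$. Put $\lambda=N^{0.28}$, and call $y$ exceptional if $\mu(\a y^k)>\lambda+1$.

Suppose that $Y\le N^{1/3}$. Since $k\ge5$, we have $Y^kX\le N^{(k+2)/3}=o(q)$ and $X^{1-k}=o(1/q)$. By \eqref{gap}, no $y$ is exceptional.

Suppose that $Y>N^{1/3}$ and that $y$ is exceptional. Apply Lemma \ref{conv} with $\g=k\a y^k$, $H=X$ and $\xi=X^{1-k}$. More than $\lambda$ positive multiples of $r$ are counted by $\mu(\a y^k)$. Considering the largest of them, we get
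\[
r\le X/\lambda,\qquad\|\a ky^kr\|\le X^{1-k}/\lambda .
\]
By \eqref{count}, the number of exceptional $y$ is
\[
\lesssim(1+X\Delta^{-k}/\lambda)^2\ll Y\big(N^{-1/3}+N^{1/2}\Delta^{3-2k}\lambda^{-2}\big)\ll YN^{-0.04}.
\]
By \eqref{Lsize}, their contribution to our sum is $\lesssim YN^{-0.01}$.

There remain $Z\asymp Y$ values of $y$. We apply Lemma \ref{onestep} to these with $D=(\log N)^2$, for which \eqref{hyp} is clear. We have $\bar\mu\ll\lambda$, and by \eqref{count} we may take
\[
V\lesssim(1+\Delta^{-k})^2\ll N^{0.02}.
\]
Hence $L^2\Theta\lesssim L^{s+k+3}N^{-0.7}\le N^{-0.01}$, which suffices.
\end{proof}

\section{Type II sums}\label{sec5}

Let $|a_x|\le1$ and $|b_y|\le1$. We wish to bound
\[
S=\mathop{\sum_{x\le X}\ \sum_{y\sim Y}}_{N/2<xy\le N}a_xb_y\,g(f(xy)).
\]
Insert the Fourier series \eqref{gdef}, and apply Cauchy's inequality in $x$ and $\ell$ with the weights $\hat\psi(\ell/L)\ge0$. This gives
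\[
|S|^2\ll LX\sum_{\ell\ne0}\hat\psi(\ell/L)\sum_{x\le X}\Big|\sum_{\substack{y\sim Y\\N/2<xy\le N}}b_y\,e(\ell f(xy))\Big|^2 .
\]
When we open the square, the sum over $\ell$ reproduces $g$. For a pair $\mathbf y=(y_1,y_2)$ with $y_1,y_2\sim Y$ and $y_1\ne y_2$, let
\[
P_{\mathbf y}(x)=f(xy_1)-f(xy_2),\qquad \g_{\mathbf y}=\a(y_1^k-y_2^k).
\]
For each pair, $x$ runs over an interval. Estimating the terms with $y_1=y_2$ trivially, we obtain
\begin{equation}\label{cauchy}
\frac{|S|^2}{N^2}\ll\frac{L^2}{Y}+\frac{L}{Y^2}\sum_{\mathbf y}E(P_{\mathbf y},X).
\end{equation}

\begin{lem}\label{typeIIA}
In case \eqref{A}, if $N^{1/3}\ll Y\ll N^{1/2}$, then $S\ll N^{1-\e}$.
\end{lem}

\begin{proof}
Here $1\ll\Delta\ll N^{1/6}$. Apply Lemma \ref{onestep} to the $Z\asymp Y^2$ polynomials $P_{\mathbf y}$, with
\[
D=\Delta(\log N)^3,\qquad M=2N^{1/2}(\log N)^{-3}.
\]
Condition \eqref{hyp} holds because $1/2+k/6<(k-1)/2$. Since $(YD)^k\lesssim q\lesssim M^k$, \eqref{count} allows us to take $V\lesssim1$. By \eqref{count} again, and since $X=Y\Delta^2$,
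\[
\sum_{\mathbf y}(\mu(\g_{\mathbf y})-1)\lesssim(1+X\Delta^{-k})^2\ll Y^2.
\]
Thus $\bar\mu\lesssim1$. Now $Y^2X\Delta=N^{3/2}$, so $\Theta\lesssim L^{s+k+1}N^{-3/2}$. In case \eqref{A},
\[
\rho(3s+k+1)=\tfrac12\rho(k+1)(3k+2)<\tfrac32 .
\]
Hence $\Theta\ll(LN^\e)^{-2s}$, and the mean of $E(P_{\mathbf y},X)$ is $\lesssim L^{-1}N^{-\e}$. The lemma follows from \eqref{cauchy} and \eqref{Lsize}.
\end{proof}

For the rest of this section we are in case \eqref{B}. Put
\[
\d_0=L^{-1}N^{-1/k^3},\qquad W=N^{3/k^2},\qquad T=N^{11},
\]
so that $L/\d_0=o(W)$. We shall shorten the range of summation in small steps. In the next two lemmas,
\begin{equation}\label{step}
N^{100/k}\le M\le2N,\quad D=M^{1/(2k)},\quad M'=2M/D,\quad \d_0\ll\d\le1 .
\end{equation}
In particular $D\ge W^{16}$.

\begin{lem}\label{fibre}
Let $\mc B$ be a set of polynomials in distinct $M$-cells, each with $E(P,M)\ge\d$. Let $d\sim D$ be prime and let $0\le n<d$. Then a given $M'$-cell contains $P_{n,d}$ for $O(W^5)$ members $P$ of $\mc B$.
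\end{lem}

\begin{proof}
Let $P_1,\dots,P_Z$ be these members. For $1\le j\le k$, the coefficient of $x^j$ in $P_i(n+x)-P_1(n+x)$ is within $(dM')^{-j}\le M^{-j}$ of a fraction with denominator $d^j$. Hence
\[
P_i=P_1+Q_i+\xi_i,
\]
where $d^kQ_i\in\mb Z[x]$, $Q_i(0)=0$, and the coefficient of $x^j$ in the real polynomial $\xi_i$ is $O(M^{-j})$. The $P_i$ lie in distinct $M$-cells, so each class of $Q_i$ modulo $\mb Z[x]$ occurs $O(1)$ times.

Since $E(P_i,M)\ge\d$, there is a positive $\ell<L$ such that the sum of $e(\ell P_i(x))$ over some subinterval of $[-M,M]$ has modulus $\gg\d M/L$. The function $e(\ell\xi_i(x))$ has total variation $O(L)$ there. By partial summation we find an interval $I_i\subset[-M,M]$ with
\[
\Big|\sum_{x\in I_i}e(\ell P_1(x))\,e(\ell Q_i(x))\Big|\gg\frac{\d M}{L^2}\ge\frac M{W^2}.
\]
Pass to $Z'\gg Z/L$ indices for which $\ell$ is the same and the $Q_i$ are distinct modulo $\mb Z[x]$.

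For two such indices $i\ne i'$, we have $\ell(Q_i-Q_{i'})=F/d^h$ with $1\le h\le k$, where $F\in\mb Z[x]$ is non-constant modulo $d$. Here we used $\ell<d$. We claim that
\[
\sum_{x\bmod d^h}e(F(x)/d^h)\ll d^{h-1/2}.
\]
For $h=1$ this is Weil's bound. For $h\ge2$, the substitution $x=u+d^{h-1}v$ restricts the sum to the classes modulo $d$ on which $F'$ vanishes, and there are at most $k-1$ of these because $d>k$. Splitting into complete periods, we deduce that
\[
\sum_{x\in I_i\cap I_{i'}}e(\ell Q_i(x)-\ell Q_{i'}(x))\ll Md^{-1/2}+d^k\ll MW^{-8}.
\]
Now use the Hal\'asz--Montgomery inequality
\[
\sum_i|\langle v,v_i\rangle|^2\le\|v\|_2^2\max_i\sum_{i'}|\langle v_i,v_{i'}\rangle|,
\]
with $v=e(-\ell P_1)$ on $[-M,M]$ and $v_i=1_{I_i}e(\ell Q_i)$. It gives
\[
Z'W^{-4}\ll1+Z'W^{-8}.
\]
So $Z'\ll W^4$, and $Z\ll W^5$.
\end{proof}

Call $\g\in\mb T$ \emph{$M$-minor} if
\[
\|t\g\|>TM^{1-k}\qquad(1\le t\le T).
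\]
Let $B(M,\d)$ be the number of $M$-cells that contain a polynomial with $M$-minor leading coefficient and with $E(P,M)\ge\d$. We have $L^{k+1}\le N^{2/k}$ and $\d_0^{-2s}\le L^{2s}N^{2/k}$. So Lemma \ref{large} gives
\begin{equation}\label{Bupper}
B(M,\d)\lesssim L^{3s}N^{4/k}\le N^{5/2}\qquad(1\le M\le2N,\ \d_0\ll\d\le1).
\end{equation}

\begin{lem}\label{growth}
With the notation \eqref{step},
\[
DW^{-6}B(M,\d)\lesssim B(M',\d/8).
\]
\end{lem}

\begin{proof}
Form $\mc B$ by choosing one polynomial of the stated kind from each cell counted by $B(M,\d)$. We may suppose that $\mc B$ is not empty.

Let $P\in\mc B$ have leading coefficient $\g$. Apply Lemma \ref{conv} with $H=T(2D)^k$ and $\xi=T(M')^{1-k}$. This is permissible, since
\[
H\xi\ll N^{22}M^{2-k}\le N^{-1}.
\]
Let $d\sim D$ be a prime not dividing $r$. If $\|t\g d^k\|\le\xi$ with $1\le t\le T$, then $\|t\g\|\le\xi d^{-k}\le TM^{1-k}$, which is false. So $\g d^k$ is $M'$-minor. We call each such pair $(P,d)$ a \emph{line}. The number $Z$ of lines satisfies
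\[
Z\gg B(M,\d)D/\log N.
\]

For each line $(P,d)$, \emph{mark} the triples $(P,d,n)$ with $0\le n<d$ and $E(P_{n,d},M')\ge\d/8$. By \eqref{window} and the trivial bound for $E$, a line has $\gg d\d/L$ marked triples, and hence at least $D/W$ of them. We say that a marked triple lies in the $M'$-cell containing $P_{n,d}$. Every cell obtained in this way is counted by $B(M',\d/8)$.

Let $b$ be the least integer with $D^b\ge N^4$. Then $b\ll1$ and $D^b\le N^5$. Perform the following operations on the marked triples until neither removes anything.
\begin{enumerate}
\item[(i)] If fewer than $D/(2W)$ triples remain on a line, remove them.
\item[(ii)] If the triples remaining in a cell involve fewer than $b$ different primes $d$, remove them.
\end{enumerate}
Operation (i) removes at most $ZD/(2W)$ triples in all. By Lemma \ref{fibre}, operation (ii) removes $O(DW^5)$ triples from each cell. If nothing survives, it follows that
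\[
B(M',\d/8)\,DW^5\gg ZD/W,
\]
which proves the lemma. We shall show that the survival of any triple contradicts \eqref{Bupper}.

Let $\mc C_0$ be a cell containing a surviving triple. We construct paths $\mc C_0,\mc C_1,\dots,\mc C_b$ as follows. Suppose that we have reached $\mc C_{i-1}$ using the primes $d_1,\dots,d_{i-1}$. Fix one surviving triple $(P,d_i,n)$ in $\mc C_{i-1}$ for which $d_i$ is a new prime. Then choose any surviving triple $(P,d_i,n')$ on the same line, let $\mc C_i$ be its cell, and put $u_i=n'-n$. The number of sequences of choices, which we call paths, is at least
\[
(D/(2W))^b\ge D^{3b/4}\ge N^3 .
\]
Different paths give different values of $\tau=\sum_iu_i/d_i$. Indeed, at the first step where they differ they use the same prime $d_i$, with values of $u_i$ that are incongruent modulo $d_i$, and neither path uses $d_i$ again.

Let $\g_0$ be the leading coefficient of $P_{n,d}$ for a surviving triple in $\mc C_0$; it is $M'$-minor. By \eqref{top}, all the leading coefficients met along a path are within $O((M')^{-k})$ of $\g_0$. For each cell $\mc C$, let $\b(\mc C)$ be the coefficient of $x^{k-1}$ at its centre. By \eqref{top} again,
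\[
\big\|d_i\big(\b(\mc C_i)-\b(\mc C_{i-1})\big)-ku_i\g_0\big\|\ll D(M')^{1-k}.
\]
Suppose that two paths, with values $\tau\ne\tau'$, end in the same cell. Let $\Pi\ll N^{10}$ be the product of the primes used by either path. Multiply the last estimate by $\Pi/d_i$, sum along each path, and subtract. We obtain
\[
\|t\g_0\|\ll N^{10}(M')^{1-k},\qquad t=k\Pi|\tau-\tau'|.
\]
Here $t$ is a positive integer of size $O(N^{10})$, which is impossible because $\g_0$ is $M'$-minor. So the paths end in different cells, and $B(M',\d/8)\ge N^3$. This contradicts \eqref{Bupper}.
\end{proof}

\begin{lem}\label{typeIIB}
In case \eqref{B}, if $W\le Y\ll N^{1/3}$, then $S\ll N^{1-\e}$.
\end{lem}

\begin{proof}
Let $Z$ be the number of pairs $\mathbf y$ with $E(P_{\mathbf y},X)\ge\d_0$, and put $M_0=2X$. For each such pair and each $n$ with $1\le n\le X$,
\[
E((P_{\mathbf y})_{n,1},M_0)\ge\d_0/2 .
\]
Since $k\ge1000$, we have $TY^k=o(q)$ and $TX^{1-k}=o(1/q)$. By \eqref{gap}, every $\g_{\mathbf y}$ is $M_0$-minor. By \eqref{top}, therefore, different values of $n$ give different $M_0$-cells for a fixed $\mathbf y$. Pairs with different values of $y_1^k-y_2^k$ also give different cells, again by \eqref{gap}. The divisor bound now yields
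\[
ZX\lesssim B(M_0,\d_0/2).
\]

Put $D_j=M_j^{1/(2k)}$ and $M_{j+1}=2M_j/D_j$, and let $j_0$ be the first index with $M_{j_0}<N^{100/k}$. Since $M_j\le2^jM_0^{(1-1/(2k))^j}$, we have $j_0\le3k\log k$. Moreover
\[
\prod_{j<j_0}D_j\ge XN^{-100/k},\qquad W^{6j_0}\le N^{54(\log k)/k}.
\]
We apply Lemma \ref{growth} $j_0$ times and then use \eqref{Bupper}. The result is
\[
ZX^2\lesssim L^{3s}N^{(54\log k+104)/k}.
\]
In case \eqref{B} we have $3s\rho\le2+(2-100\log k)/k$. Hence
\[
Z\lesssim Y^2N^{(106-46\log k)/k},
\]
and in particular $Z\ll Y^2/W$. It follows that
\[
\sum_{\mathbf y}E(P_{\mathbf y},X)\ll Y^2\d_0+LZ\ll Y^2\d_0 .
\]
Now \eqref{cauchy} gives $|S|^2\ll N^2L\d_0=N^{2-1/k^3}$.
\end{proof}

\section{Application of Heath-Brown's identity}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $n\le N$, Heath-Brown's identity \cite{hb} reads
\[
\Lambda(n)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\ m_1,\dots,m_j\le N^{1/3}}}\mu(m_1)\cdots\mu(m_j)\log n_1,
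\]
where $\mu$ now denotes the M\"obius function. So the sum in \eqref{goal} splits into $O((\log N)^6)$ sums over at most six variables. These variables lie in dyadic ranges $[N_i,2N_i)$ with $N_i\ge1$ and $N\ll\prod N_i\le N$. A variable with $N_i>N^{1/3}$ carries the coefficient $1$ or a logarithm.

If we take such a variable as $x$ and the product of the others as $y$, partial summation and a further dyadic splitting lead to Lemma \ref{typeI}. If instead we divide the variables into two groups, we obtain sums of the form $S$. In either situation the coefficients are $\lesssim1$.

Consider case \eqref{A}. If some $N_i$ exceeds $N^{2/3}$, we use Lemma \ref{typeI} with $Y\ll N^{1/3}$. Otherwise some subproduct of the $N_i$ lies in $[N^{1/3},N^{2/3}]$. Either this subproduct or the complementary one is in the range of Lemma \ref{typeIIA}.

Consider case \eqref{B}. If some subproduct lies in $[W,N^{1/3}]$, we use Lemma \ref{typeIIB}. If not, then the $N_i$ below $W$ have product less than $W$, because $W^2\le N^{1/3}$. The remaining $N_i$ exceed $N^{1/3}$, so there are at most two of them, and the largest is $\gg(N/W)^{1/2}$. We then use Lemma \ref{typeI} with $Y\ll(NW)^{1/2}$, which is allowed since $3/(2k^2)<1/(100k)$.

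This proves \eqref{goal}. The estimate is uniform in the constant term of $f$. By the prime number theorem, therefore,
\begin{equation}\label{smooth}
\sum_{N/2<n\le N}\Lambda(n)\big(1+g(f(n)-\b)\big)=(1+o(1))\frac N2
\end{equation}
uniformly in $\b$. Given an arc $\mc A$ with $|\mc A|\ge N^{-\nu}$, form $\mc A^+$ and $\mc A^-$ by lengthening and shortening it by $N^{-(\nu+\rho)/2}$ at each end. (If the lengthened arc covers the circle, take $\mc A^+=\mb T$.) By \eqref{gdef}, the function $1+g$ is non-negative, has integral $1$, and is $O(N^{-1})$ when $\|t\|\ge N^{-(\nu+\rho)/2}$. Hence
\[
\int_{\mc A^-}(1+g(t-\b))\,d\b-O(N^{-1})\le1_{\mc A}(t)\le\int_{\mc A^+}(1+g(t-\b))\,d\b+O(N^{-1}).
\]
Integrating \eqref{smooth} over $\mc A^\pm$ and discarding the higher prime powers, we obtain \eqref{asym}. Finally, take $\mc A$ to be the arc of length $N^{-\nu}$ centred at $0$. For every large convergent denominator $q$, this gives a prime in $(N/2,N]$ that satisfies \eqref{main}.
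\end{proof}

\end{document}
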